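\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sn}[1]{\langle #1\rangle}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\title[Sharp bounds for transitivity]{Projective group and one more permutation:\\ sharp bounds for transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $\Psi$ be an infinite projective space of dimension $d\ge2$ over a field, and let $h$ be a permutation of $\Psi$ which is not a collineation. Bogomolov and Rovinsky proved that $h$ and the projective group generate a dense subgroup of the symmetric group $\Sy_\Psi$.

We show that any $N$ distinct points can be sent to any other $N$ by a product of projective transformations and at most $C_d2^{N/d}$ factors $h^{\pm1}$ if $d$ is finite, and at most $8N$ such factors if $d$ is infinite. Both bounds are optimal up to the constant factor. The upper bounds hold over skew fields as well. The density theorem itself is extended to the little projective group and to Moufang planes.
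\end{abstract}
\maketitle

An $N$-{\sl configuration} in a set $\Psi$ is an ordered $N$-tuple of distinct points. A permutation group is $N$-{\sl transitive} if the $N$-configurations form a single orbit. It is {\sl highly transitive} if this holds for all $N$, or equivalently, if it is dense in $\Sy_\Psi$ for the topology of pointwise convergence.

Let $V$ be a right vector space over a skew field $k$. Suppose that $\Psi=\mathbb P(V)$ is infinite and has dimension $d$, $2\le d\le\infty$. Set $G=\mathrm{PGL}(V)$, and let $h\in\Sy_\Psi$ be a non-collineation. Thus $h$ or $h^{-1}$ sends some collinear triple to a non-collinear one. For commutative $k$, Bogomolov and Rovinsky \cite[Theorem 3.1]{BR} proved that the group $\sn{G,h}$ is highly transitive.

We ask how often $h$ has to be used. The {\sl length} $|w|$ of $w\in\sn{G,h}$ is the least $L$ such that
$$w=g_Lh^{\pm1}g_{L-1}\cdots g_1h^{\pm1}g_0,\qquad g_i\in G.$$
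Let $D_h(N)$ be the least $L$ such that any $N$-configuration is sent to any other by an element of length $\le L$. The main result (Theorems \ref{upper} and \ref{lower}) is that, for every infinite field and every finite $d$,
$$\tfrac18\,2^{N/d}\ \le\ \sup_hD_h(N)\ \le\ C_d\,2^{N/d}\qquad(N\ge4),$$
where $C_d$ depends only on $d$. The upper bound holds for skew fields too. For $d=\infty$ the order of growth is $N$ (Theorem \ref{linear}). Along the way we prove the density theorem with $G$ replaced by the group generated by the elations, over any skew field and for Moufang planes (Theorem \ref{dense}).

Besides \cite{BR}, the closest earlier results are the following.
\begin{itemize}
\item Kantor and McDonough \cite{KM} showed that an overgroup of $\mathrm{PSL}(V)$ on a finite projective space of dimension $\ge2$ consists of collineations or contains the alternating group.
\item Kaplan and Simon \cite{KS} proved the density theorem for projective and affine spaces over $\mathbb Q$, using the classification of Jordan groups \cite{AM}.
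\item Halevi and Kaplan \cite{HK} proved that the proper overgroups of $\mathrm{P\Gamma L}_2(F)$ on the projective line are $4$-transitive when $F$ is algebraically closed of positive transcendence degree.
\end{itemize}
These results are qualitative, and we know of no earlier estimate for the growth of $D_h(N)$.

{\sc Example} (after \cite{BR}). Let $F|k$ be an extension of infinite fields, and suppose that $1,x,x^2$ are linearly independent for some $x\in F$. Inversion sends the collinear points $1,x,1+x$ of $F^\times/k^\times$ to non-collinear ones. So any two $N$-configurations are related by $k$-linear maps and $O(2^{N/(n-1)})$ inversions if $[F:k]=n$, and by $k$-linear maps and at most $8N$ inversions if the degree is infinite.

The exponent $N/d$ arises as follows. Suppose that a word keeps some points of a line on that line without keeping the whole line there. By roughly doubling its length we get a word doing the same with $d$ more points. For generic $h$ nothing better is possible.

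The use of conjugates of projective involutions, and the separate treatment of the case where two images of subspaces cover $\Psi$, come from \cite{BR}. The passage to Steiner systems, and their exclusion by finding too many collinear points in a block, follow \cite{KS}. The main theorems of these papers are not used.

\section{Permutation groups: flats and closure}\label{flats}
We write $\sn A$ for the projective span of $A\subseteq\Psi$, and $pq$ for the line through $p$ and $q$. A line $\ell$ is fixed throughout. The {\sl elations} and {\sl homologies} with axis a hyperplane $P$ are the translations and homotheties of the affine space $\Psi\sm P$, extended by the identity on $P$. The elations generate the {\sl little projective group} $E$.

Let $E\subseteq H\subseteq\Sy_\Psi$. A {\sl flat} is a set $wU$, where $w\in H$ and $U$ is a subspace. Its pointwise stabilizer in $H$ is transitive on its complement, as one sees by conjugating elations. Let $\cl(A)$ be the intersection of the flats containing $A$.

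When $H=\sn{G,h}$, we call $wU$ an $L$-{\sl flat} if $|w|\le L$, and define $\cl_L(A)$ in the same way using $L$-flats. Both closure operations commute with $G$. Let $\nu$ be the least $L$ such that some $L$-flat omits exactly one point of some line. If there is no such $L$, put $\nu=\infty$.

\begin{lemma}\label{swap}
Any two points outside an $L$-flat $Z$ are interchanged by an involution of length $\le2L$ fixing $Z$ pointwise.
\end{lemma}
{\it Proof.} By conjugation, assume that $Z$ is a subspace and $L=0$. Choose a hyperplane $\ker\varphi\supseteq Z$ missing both points, and represent the points by vectors with $\varphi(x)=1$, $\varphi(y)=-1$. Take $v\mapsto v+(y-x)\varphi(v)$. \qed

\begin{lemma}\label{cover}
If two proper flats $w_1U_1$ and $w_2U_2$ cover $\Psi$, then $Z=w_1^{-1}w_2U_2$ omits exactly one point of some line. In particular, a proper $L_1$-flat and a proper $L_2$-flat do not cover $\Psi$ if $L_1+L_2<\nu$.
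\end{lemma}
{\it Proof.} Take $x\notin Z$ and $y\notin U_1$. Then $x\in U_1$, and all other points of $xy$ lie outside $U_1$, hence in $Z$. \qed

\medskip
For a finite $A\subseteq\ell$ and a point $x\notin A$, let $f(A,x)$ be the least length of an element fixing $A$ pointwise and sending $x$ outside $\ell$.

\begin{lemma}\label{sum}
{\rm(i)} One always has $f(A,x)\le2\nu$.

{\rm(ii)} Let $a_1,a_2,\dots\in\ell$ be distinct and $A_j=\{a_1,\dots,a_j\}$. If $f(A_j,x)\le F_j$ for all $x\notin A_j$, then $D_h(N)\le4(F_0+\dots+F_{N-1})$.
\end{lemma}
{\it Proof.} (i) Assume that $x\in\ell$ and $\nu<\infty$. Translating by $G$, we get a $\nu$-flat which contains $\ell\sm\{x\}$ and omits $x$. It omits a second point, necessarily outside $\ell$. Apply Lemma \ref{swap}.

(ii) Suppose that the first $j$ points of a configuration are $a_1,\dots,a_j$. Keeping them fixed, move the next point off $\ell$, adjust it by an element of $G$ fixing $\ell$ pointwise, and move it to $a_{j+1}$. This takes length $\le2F_j$. So every $N$-configuration is sent to $(a_1,\dots,a_N)$ in length $\le2\sum_{j<N}F_j$. \qed

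\medskip
The next lemma is a version of the standard construction of a Steiner system from a Jordan group, cf. \cite{AM,KS}.

\begin{lemma}\label{steiner}
Let a group $K$ act on a set $\Omega$ and preserve a family $\mathcal F$ of proper subsets, no two of which cover $\Omega$. Suppose that the pointwise stabilizer of each member of $\mathcal F$ is transitive on its complement. Suppose also that, for some infinite $U\in\mathcal F$, any two points outside $U$ are interchanged by an element fixing $U$ pointwise. Let $\overline T$ be the intersection of the members of $\mathcal F$ containing $T$.

If $K$ is $n$-transitive but not $(n+1)$-transitive, $n\ge1$, then $\overline T\ne T$ for every $n$-set $T$, and $\overline{T'}=\overline T$ for every $n$-set $T'\subseteq\overline T$.
\end{lemma}
{\it Proof.} The complements of any two members of $\mathcal F$ meet. Hence the pointwise stabilizer of $T$ is transitive on $\Omega\sm\overline T$, and so $\overline T\neq T$.

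Let $|I|=n-1$ and let $b,c\notin I$ be distinct. We claim that $I$ can be moved into $U$ with $b$ and $c$ both going outside $U$. We may assume that $I\subset U$, $b\notin U$ and $c\in U$. Choose $w$ fixing $I$ pointwise with $wc\notin U$. Fixing $U$ pointwise, move $b$ outside $U\cup w^{-1}U$, and then apply $w$. This proves the claim.

Thus some element fixes $I$ pointwise and interchanges $b$ and $c$. Consequently $c\in\overline{I\cup\{b\}}$ implies $\overline{I\cup\{c\}}=\overline{I\cup\{b\}}$. Now pass from $T$ to $T'$ by replacing one point at a time. \qed

\section{Little projective group as a subgroup of the symmetric group}
In this section $\Psi$ may also be a Moufang plane. Such a plane is coordinatized by a skew field or by an octonion division algebra, which is $8$-dimensional over its centre. If $k_0$ is the centre of the coordinate ring, then $\mathrm{SL}_3(k_0)$ acts on the plane, and the elementary matrices act as elations; see \cite{P}. The definition of flats and the first assertion of Lemma \ref{cover} apply unchanged.

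\begin{theorem}\label{dense}
Let $\Psi$ be an infinite projective space of dimension $\ge2$ over a skew field, or an infinite Moufang plane. Any group $H\subseteq\Sy_\Psi$ containing $E$ and a non-collineation is dense.
\end{theorem}
{\it Proof.} If the lines are finite then $d=\infty$. On any finite set, each element of $G$ then agrees with an element of $E$. So the closure of $H$ contains $G$, and we apply Theorem \ref{linear}, whose proof uses only \S\ref{flats}. From now on the lines are infinite.

\begin{lemma}\label{little}
{\rm(i)} $E$ is transitive on the collinear $3$-configurations and on the non-collinear ones.

{\rm(ii)} Any two points $b,c\notin\ell$ are interchanged by an element of $E$ fixing $\ell$ pointwise.

{\rm(iii)} For $b\notin\ell$, the group $E$ induces on the plane $\sn{\ell,b}$ infinitely many homologies with axis $\ell$ and centre $b$.
\end{lemma}
{\it Proof.} Note that the elations of a plane in $\Psi$ extend to elations of $\Psi$.

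(i) For non-collinear triples, move one point at a time while fixing the span of the previous ones. For collinear triples, note that they are related by products of perspectivities between coplanar lines. The perspectivity $m\to m'$ with centre $p$ is induced by an elation whose axis joins $p$ to $m\cap m'$.

(ii) If $bc$ meets $\ell$, use the map $x\mapsto b+c-x$ of the affine plane $\sn{\ell,b}\sm\ell$. It is the product of a translation and $\mathrm{diag}(-1,-1,1)$. Otherwise use the linear map given on representing vectors by $b\mapsto c$, $c\mapsto-b$, and identical on a complement containing $\ell$. It is a product of three transvections.

(iii) If $k_0$ is infinite, use $\mathrm{diag}(t,t,t^{-2})$ with $t\in k_0^\times$. Otherwise the coordinate ring is a non-commutative skew field. A non-central element has infinitely many conjugates \cite{He}, so there are infinitely many multiplicative commutators $t$. For each of them $\mathrm{diag}(1,1,t)$ is a product of elementary matrices. \qed

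\medskip
Suppose first that two proper flats cover $\Psi$. By Lemmas \ref{cover} and \ref{little}(i), for each $x\in\ell$ some flat contains $\ell\sm\{x\}$ and omits $x$. Hence $x$ can be moved off $\ell$ with the rest of $\ell$ fixed. So the pointwise stabilizer of any finite $A\subset\ell$ is transitive on $\Psi\sm A$, and $H$ is highly transitive.

Otherwise Lemma \ref{steiner} applies to the proper flats, with $U=\ell$. Suppose that $H$ is $n$-transitive but not $(n+1)$-transitive. Then $n\ge3$ by Lemma \ref{little}(i). Take $I\subset\ell$ with $|I|=n-1$, take $b\notin\ell$, and put $F=\cl(I\cup\{b\})\subseteq\sn{\ell,b}$. The set $F$ is not collinear and is the closure of any $n$ of its points, so no line contains $n$ of them. Thus $F\cap\ell=I$, and $F$ has a point $c\notin\ell\cup\{b\}$. The homologies of Lemma \ref{little}(iii) preserve $F$ and send $c$ to infinitely many points of $bc$. This is a contradiction. \qed

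\section{Projective group and the length of words}\label{main}
In this section and the next we prove the following.
\begin{theorem}\label{upper}
For every integer $d\ge2$ there is a constant $C_d$ such that $D_h(N)\le C_d2^{N/d}$ for every infinite skew field $k$, every non-collineation $h$ of $\Psi=\mathbb P^d(k)$ and every $N\ge1$.
\end{theorem}
We begin with statements about an arbitrary group $H$ with $G\subseteq H\subseteq\Sy_\Psi$. Let $K$ be the pointwise stabilizer of $\ell$ in $H$. It is normalized by the setwise stabilizer $G_\ell$ of $\ell$ in $G$.

\begin{lemma}\label{plane}
If some flat contains a line and is not a subspace, then $\cl(\ell\cup\{b\})=\ell\cup\{b\}$ for all $b\notin\ell$. The same holds for $L$-flats and $\cl_L$.
\end{lemma}
{\it Proof.} The closure lies in $\sn{\ell,b}$, and the stabilizer of $b$ in $G_\ell$ is transitive on $\sn{\ell,b}\sm(\ell\cup\{b\})$. So if the conclusion fails, the closure of any line and any point is their span. Let $Z$ be a flat (or $L$-flat) containing a line, and let $p,q\in Z$. Then $Z$ contains a line through $p$, and hence the span of that line and $q$. So $Z$ is a subspace. \qed

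\medskip
In Lemmas \ref{wild3}--\ref{reflect} we assume the following hypothesis.

\smallskip
(I) If finitely many flats cover a line, then one of them contains it.
\smallskip

\noindent The same is then true with any flat in place of the line. Indeed, it suffices to treat a subspace $U$. Suppose that $Z_1,\dots,Z_r$ is an irredundant cover of $U$ with $r\ge2$. A line joining a point of $U\sm Z_1$ to a point of $U\sm(Z_2\cup\dots\cup Z_r)$ then contradicts (I). Since points are flats, a flat containing all but finitely many points of a line contains that line.

\begin{lemma}\label{wild3}
Let $d\ge3$, and suppose that some flat contains a line and is not a subspace. Then $K$ is highly transitive on $\Psi\sm\ell$.
\end{lemma}
{\it Proof.} Fix a plane $\pi\supset\ell$. Lemma \ref{steiner} applies to $K$ and the sets $Z\sm\ell$, where $Z$ is a proper flat containing $\ell$, with $U=\pi\sm\ell$. Suppose that $K$ is $n$-transitive but not $(n+1)$-transitive. Then $n\ge2$ by Lemma \ref{plane}.

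Take $I\subset\pi\sm\ell$ with $|I|=n-1$, take $b\notin\pi$, and put $F=\cl(\ell\cup I\cup\{b\})\subseteq\sn{\pi,b}$. The set $F$ is the closure of $\ell$ together with any $n$ points of $F\sm\ell$. Therefore
\begin{equation}\label{trace}F\cap\pi=\ell\cup I,\end{equation}
and $F$ has a point $c\notin\pi\cup\{b\}$. The line $m=bc$ meets $\pi$ in a point $p$. The homologies with centre $b$ and axis containing $\pi$ preserve $F$. So $F$ contains $m\sm\{p\}$, hence $m$, and $F=\cl(\ell\cup m)$.

If $p\in\ell$ then $F\subseteq\sn{\ell,b}$, which is impossible as $I\neq\emptyset$. So $m$ is disjoint from $\ell$. The elements of $G_\ell$ fixing $m$ pointwise preserve $F$ and are transitive on $\pi\sm(\ell\cup\{p\})$. By (\ref{trace}), this forces $I=\{p\}$ and $n=2$. Hence $m$ lies in the closure of $\ell$ and any two points of $m$. Translating by $G_\ell$, we see that a flat containing $\ell$ contains every line disjoint from $\ell$ which it meets twice.

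Let $Z$ be any flat containing $\ell\cup m$, and let $M$ be a maximal subspace with $m\subseteq M\subseteq Z$. Suppose that $q\in Z\sm(M\cup\ell)$. The lines joining $q$ to points of $M\sm\sn{\ell,q}$ are disjoint from $\ell$, so $\sn{M,q}\subseteq Z\cup\sn{\ell,q}$. As $m\not\subseteq\sn{\ell,q}$, hypothesis (I) gives $\sn{M,q}\subseteq Z$, contrary to maximality. Thus $Z=M\cup\ell$, and $Z=M$ by (I). So $Z\supseteq\sn{\ell,p}=\pi$. It follows that $F\supseteq\pi$, contradicting (\ref{trace}). \qed

\begin{lemma}\label{wild2}
Let $d=2$, and suppose that $K$ contains a non-collineation. Then $K$ is transitive on the non-collinear $3$-configurations in $\Psi\sm\ell$.
\end{lemma}
{\it Proof.} We work in the affine plane $\Psi\sm\ell$. Choose $\gamma\in K$ and a line $m$ such that $\gamma m$ is not collinear, and take distinct affine points $x,y\in\gamma m$. By (I), finitely many lines do not cover $\gamma m$. So there is an affine point $z\in\gamma m$, not on $xy$, such that neither of the vectors $(x-y)\pm(z-y)$ is parallel to $m$.

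The group $G_\ell$ permutes the $K$-orbits on triples. Let $\Sigma\subseteq G_\ell$ be the stabilizer of the orbit $O$ of $(x,y,z)$. It contains the translations. It also contains the affine maps fixing $m$ pointwise, because $O$ contains a triple on $m$.

Let $\sigma$ be the affine involution fixing $y$ and interchanging $x$ and $z$. The orbit $\sigma O$ is obtained from $O$ by permuting coordinates, so $\sigma$ normalizes $\Sigma$. The only directions fixed by $\sigma$ are those of $(x-y)\pm(z-y)$, so $\sigma m$ is not parallel to $m$. Take $m$ and $\sigma m$ as coordinate axes. Then $\Sigma$ contains all elementary and all invertible diagonal matrices, hence $k^2\rtimes\mathrm{GL}_2(k)$. So $O$ contains all non-collinear triples. \qed

\begin{lemma}\label{tame}
Suppose that neither of the last two lemmas applies. Then

{\rm(i)} if $u\in H$ and $u\ell$ lies in a hyperplane, then $u\ell$ is collinear;

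{\rm(ii)} if $w\in H$ and $w\ell=\ell$, then $w|_\ell$ is induced by a semilinear map.
\end{lemma}
{\it Proof.} Let $d=2$. Then (i) is trivial. The group $K$ consists of collineations, so it consists of the elations and homologies with axis $\ell$. For $b\notin\ell$, the non-trivial orbits of the stabilizer $K_b$ are the lines through $b$, each with two points removed. Since $w$ normalizes $K$, it permutes these sets. By (I), both $w$ and $w^{-1}$ map lines into lines. Now (ii) follows from the fundamental theorem of projective geometry.

Let $d\ge3$, so that every flat containing a line is a subspace. Suppose that $u\ell$ lies in a hyperplane $P$. Take $b\notin P$ and put $Z=u\sn{\ell,u^{-1}b}$. Since $u^{-1}P$ is a subspace, $Z\cap P=u\ell$. Let $g$ be a homology with axis $P$ and centre $b$. The flat $u^{-1}gZ$ contains $\ell$ and $u^{-1}b$, hence their span, so $gZ\supseteq Z$. This holds for $g^{-1}$ too, so all such $g$ preserve $Z$. As $Z\sm P\ne\{b\}$, hypothesis (I) shows that $Z$ contains a line through $b$. Hence $Z$ is a subspace, and so is $u\ell$.

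Thus any $H$-image of a line which lies in a hyperplane is a subspace. For a line $m\subseteq u\ell$ this applies to $u^{-1}m\subseteq\ell$ and gives $u^{-1}m=\ell$. So $u\ell$ is a line, which proves (i).

For (ii), take a plane $\pi\supset\ell$. Then $w\pi$ is a proper subspace, and we have just shown that the lines of $\pi$ are mapped onto lines. So $w|_\pi$ is an isomorphism of projective planes, and is therefore semilinear. \qed

\begin{lemma}\label{reflect}
Under the assumption of Lemma \ref{tame}, let $u\in H$ and $Y=u\ell$. Suppose that $Y\not\subseteq\ell$ and $|Y\cap\ell|\ge4$. Then some involution $g\in G$ fixes $\ell$ pointwise, preserves a $d$-element subset of $Y\sm\ell$, and satisfies $gY\not\subseteq Y$.
\end{lemma}
{\it Proof.} By Lemma \ref{tame}(i), $Y$ spans $\Psi$. Choose $b_1,\dots,b_{d-2}\in Y$ such that $P=\sn{\ell,b_1,\dots,b_{d-2}}$ is a hyperplane. The set $Y\sm P$ is infinite by (I). For distinct $y,z\in Y\sm P$, let $g_{yz}\in G$ be the involution which fixes $P$ pointwise and acts on $\Psi\sm P$ by $x\mapsto y+z-x$. It preserves $\{b_1,\dots,b_{d-2},y,z\}$.

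Suppose that all the $g_{yz}$ preserve $Y$. For a third point $x\in Y\sm P$, the product $g_{xz}g_{xy}$ is the translation by $z-y$. So the abelian group $\Lambda$ of translations preserving $Y$ is transitive on $Y\sm P$, and it fixes $Y\cap P$ pointwise.

Choose a coordinate on $\ell$ in which $u^{-1}(Y\cap P)$ contains $0,1,\infty$ and a fourth point $t$. By Lemma \ref{tame}(ii), the group $u^{-1}\Lambda u$ acts on $k=\ell\sm\{\infty\}$ by automorphisms of $k$. Its fixed skew field $k'\ne k$ contains $t$, and it is transitive on $k\sm k'$. Take $x\in k\sm k'$ and elements $\sigma,\tau$ of this group with $\sigma x=x+1$ and $\tau x=xt$. Then $\sigma\tau x=xt+t$, whereas $\tau\sigma x=xt+1$. This contradicts commutativity. \qed

\medskip
Compactness now turns these statements into uniform ones.

\begin{proposition}\label{three}
There is an integer $\kappa=\kappa(d)\ge1$, independent of $k$, with the following properties. First, $D_h(5)\le\kappa$ for every non-collineation $h$. Second, let $u\in\Sy_\Psi$ be such that $Y=u\ell$ satisfies $Y\not\subseteq\ell$ and $|Y\cap\ell|\ge4$, and measure lengths with respect to $u$. Then at least one of the following holds.

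{\rm A.} Finitely many $\kappa$-flats cover $\ell$, and none of them contains $\ell$.

{\rm B.} Any two non-collinear $(d+1)$-configurations in $\Psi\sm\ell$ are related by an element of length $\le\kappa$ fixing $\ell$ pointwise.

{\rm C.} The conclusion of Lemma \ref{reflect} holds for $Y$.
\end{proposition}
{\it Proof.} Suppose that for every $\kappa$ there is a pair $(k_\kappa,u_\kappa)$ violating A, B and C, and choose two configurations violating B. Take a non-principal ultraproduct. We obtain an infinite skew field $k$, a permutation $u$ of $\mathbb P^d(k)$ satisfying the assumptions on $Y$, and two non-collinear configurations outside $\ell$.

Since $d$ is finite, each element and each flat of $H=\sn{G,u}$ is first-order definable in $(k,u)$ with finitely many parameters. By \L o\'s's theorem, $H$ satisfies (I), the two configurations lie in different $K$-orbits, and C fails. This contradicts Lemmas \ref{wild3}, \ref{wild2} and \ref{reflect}.

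The same argument derives a uniform bound for $D_h(5)$ from Theorem \ref{dense}. Take the larger of the two constants. \qed

\section{Moving points off a line and the end of the proof}
We return to $H=\sn{G,h}$, with lengths measured with respect to $h$. Hypothesis (I) is no longer assumed.

\begin{lemma}\label{chain}
There are finite subsets $B_0\subsetneq B_1\subsetneq\cdots$ of $\ell$, with $|B_0|=4$ and $|B_{i+1}\sm B_i|\le d$, such that $B_{i+1}\sm B_i$ is disjoint from $\cl_{L_i}(B_i)$, where
$$L_i=\kappa^2(\kappa+1)\,2^{|B_i|/d}.$$
\end{lemma}
{\it Proof.} Until case A of Proposition \ref{three} occurs, we construct sets with $|B_i|=4+di$ together with elements $u_i$ such that $u_iB_i=B_i$ and $u_i\ell\not\subseteq\ell$. To start, take any $B_0$ and an element $u_0$ of length $\le\kappa$ which fixes it and moves a fifth point off $\ell$.

Suppose that A fails for $u_i$, and put $Y=u_i\ell$. We look for $g\in K$ which preserves a $d$-set $S\subset Y\sm\ell$ and satisfies $gY\not\subseteq Y$. If B fails for all of $u_0,\dots,u_i$, then C provides such a $g$ of length $0$.

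Otherwise let $j\le i$ be the first index for which B holds. As A fails for $u_i$, finitely many lines do not cover $Y$, and $Y$ together with finitely many lines does not cover $\Psi$. Choose distinct $b_1,\dots,b_d,c\in Y\sm\ell$ with $c\notin b_1b_2$, and choose $c'\notin Y\cup\ell\cup b_1b_2$. By B for $u_j$, some $g\in K$ of length $\le\kappa|u_j|$ fixes $S=\{b_1,\dots,b_d\}$ and sends $c$ to $c'$.

In either case put $u_{i+1}=u_i^{-1}gu_i$ and $B_{i+1}=B_i\cup u_i^{-1}S$. We have $|u_{i+1}|\le2|u_i|$ before B first holds, and $|u_{i+1}|\le2|u_i|+\kappa|u_j|$ from then on. Hence $|u_i|\le\kappa(\kappa+1)2^i$, and so $\kappa|u_i|\le L_i$. The new points lie outside the $L_i$-flat $u_i^{-1}\ell\supset B_i$, as required.

Suppose now that A holds for $u_i$. Then $\ell$ is covered by finitely many $L_i$-flats, none of which contains it. We claim that $\ell\not\subseteq\cl_{L_i}(B)$ for every finite $B\subset\ell$. This allows us to continue the chain by adding one point at a time.

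We use the Hales--Jewett theorem \cite{HJ}. It says that if $s$ is large in terms of $|B|$ and the number of colours, every colouring of $B^s$ has a monochromatic combinatorial line. Such a line is obtained by letting a non-empty set of coordinates run together through $B$ while the others stay fixed. Choose a coordinate on $\ell$ with $B\subset k$. Since $k$ is infinite, there are $t_1,\dots,t_s\in k$ with no non-empty subsum equal to zero. Colour $(x_1,\dots,x_s)\in B^s$ by one of the flats containing $\sum t_rx_r$. We find that one flat contains $\{tx+v\mid x\in B\}$ for some $t\ne0$ and $v$. The map $x\mapsto tx+v$ extends to an element of $G_\ell$, and the claim follows. \qed

\medskip
It remains to pass from the chosen points to arbitrary ones without increasing the rate of growth. For a finite $A\subset\ell$, let $p(A)$ be the least $L$ such that any two $2$-configurations in $\Psi\sm\ell$ are related by an element of length $\le L$ fixing $A$ pointwise.

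\begin{lemma}\label{pairs}
If $|A|\ge2$, $\ell\not\subseteq\cl_L(A)$ and $\nu>4L$, then $p(A)\le8L$.
\end{lemma}
{\it Proof.} Fix $b\notin\ell$. Take an $L$-flat $Z\supseteq A$ omitting some $x\in\ell$. If $b\in Z$, put $Z'=Z$. Otherwise put $Z'=\tau\ell$, where $\tau$ is the involution of Lemma \ref{swap} fixing $Z$ and interchanging $b$ and $x$. In both cases $Z'$ is a $2L$-flat which contains $A\cup\{b\}$ and omits $x$. In particular, it is not a subspace.

Suppose that $\cl_{2L}(A\cup\{b\})$ contains a point $c\notin\ell\cup\{b\}$. Then $c\in\sn{\ell,b}$. The closure is invariant under the homologies with centre $b$ and axis containing $\ell$, so $Z'$ omits at most one point of $bc$. As $\nu>2L$, it contains $bc$. Lemma \ref{plane} now gives $c\notin\cl_{2L}(\ell\cup\{b\})$, a contradiction.

So for $c_1,c_2\notin\ell\cup\{b\}$ there are $2L$-flats $Z_1,Z_2\supseteq A\cup\{b\}$ with $c_i\notin Z_i$. By Lemma \ref{cover}, some point lies outside both. Two involutions of length $\le4L$ send $c_1$ to this point and then to $c_2$, while fixing $A\cup\{b\}$ pointwise. Finally, the first point of any pair is brought to $b$ by an element of $G$ fixing $\ell$ pointwise. \qed

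\begin{lemma}\label{step}
Let $a\in\ell\sm A$ and $x\notin A\cup\{a\}$. If $f(A,x)+f(A,a)<\nu$, then
$$f(A\cup\{a\},x)\le f(A,x)+3f(A,a)+p(A).$$
\end{lemma}
{\it Proof.} All elements used here fix $A$ pointwise. Take $v,w$ of lengths $f(A,a)$, $f(A,x)$ with $va\notin\ell$, $wx\notin\ell$.

There is an element $s$ of length $\le2|v|+|w|$ with $sa,sx\notin\ell$. Indeed, if $vx\notin\ell$, take $s=v$. Otherwise Lemma \ref{cover} gives $g\in G$ fixing $\ell$ pointwise with $gva\notin\ell\cup vw^{-1}\ell$, and we take $s=wv^{-1}gv$.

By Lemma \ref{cover} again, there is a point $y\notin\ell\cup v^{-1}\ell$. Choose $t$ of length $\le p(A)$ sending $(sa,sx)$ to $(va,vy)$. Then $v^{-1}ts$ fixes $a$ and sends $x$ to $y$. \qed

\medskip
{\it End of the proof of Theorem \ref{upper}.} Enumerate $\bigcup B_i$ so that every $B_i$ is one of the initial segments $A_j$. Put $R_{-1}=\kappa$ and $R_i=R_{i-1}+8\cdot4^dL_i$. We prove by induction on $i\ge-1$ that
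\begin{equation}\label{ind}
\text{if }\nu>R_i,\text{ then }f(A_j,x)\le R_i\text{ for all }A_j\subseteq B_{i+1}\text{ and }x\notin A_j.
\end{equation}
For $i=-1$ this follows from $D_h(5)\le\kappa$.

Let $i\ge0$ and $\nu>R_i$. Since $L_{i+1}\le2L_i$, Lemmas \ref{chain} and \ref{pairs} give $p(A)\le p(B_{i+1})\le16L_i$ for all $A\subseteq B_{i+1}$. Define
$$\phi_0=2L_i,\qquad\phi_{t+1}=4\phi_t+16L_i,\qquad\text{so that}\quad\phi_t\le8\cdot4^tL_i.$$
Let $A\subseteq B_{i+1}$ be the initial segment of size $|B_i|+t$. We claim that
$$f(A,y)\le\phi_t\quad(y\in B_{i+1}\sm A),\qquad f(A,x)\le R_{i-1}+\phi_t\quad(x\notin A).$$
For $t=0$ the first inequality follows from Lemmas \ref{chain}, \ref{cover} and \ref{swap}, and the second from (\ref{ind}) for $i-1$. Lemma \ref{step} carries both from $t$ to $t+1$. Its hypothesis holds because $R_{i-1}+2\phi_t\le R_i<\nu$ for $t<d$. This proves (\ref{ind}).

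If $\nu\le R_i$, then $f(A_j,x)\le2R_i$ by Lemma \ref{sum}(i). So in all cases $f(A_j,x)\le2R_i$ when $B_i\subseteq A_j\subseteq B_{i+1}$. The numbers $|B_i|$ strictly increase, so $L_0+\dots+L_i\le L_i/(1-2^{-1/d})$. Hence $f(A_j,x)\le C'_d2^{j/d}$ for all $j$ and $x\notin A_j$, where $C'_d$ depends only on $d$. Lemma \ref{sum}(ii) finishes the proof. \qed

\section{Case of large dimension}
\begin{theorem}\label{linear}
Let $\Psi$ be an infinite projective space of dimension $d\ge2$ over a skew field, and let $h$ be a non-collineation. Then $D_h(N)\le8N$ for $N\le d+1$; in particular, this holds for all $N$ if $d=\infty$. In the same range, $D_h(N)\ge(N-\log_2N-1)/2$ if $h$ is a transposition.
\end{theorem}
{\it Proof.} If $k$ is infinite and $\nu\le1$, the upper bound follows from Lemma \ref{sum}. Otherwise $U\cup wU'\ne\Psi$ whenever $U,U'$ are proper finite-dimensional subspaces and $|w|\le1$. For infinite $k$ this is Lemma \ref{cover}, and for finite $k$ both sets are finite.

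Let $B$ be an independent set of $r\le d$ points, and let $x\in\sn B\sm B$. We claim that some $1$-flat contains $B$ and omits $x$. Suppose not. The point $x$ is represented by a sum of $s\ge2$ vectors representing distinct points of $B$. Translating by $G$, we get:

\smallskip
$(*)$ a $1$-flat containing $[c_1],\dots,[c_r]$, where the vectors $c_i$ are independent, contains $[c_1+\dots+c_s]$.
\smallskip

If $k\ne\mathbb F_2$, take independent $c_1,c_2$ and $t\in k\sm\{0,1\}$, and put $y=[c_2(t-1)-c_1]$. Choose $w$ of length $1$ making $[c_1],[c_2],y$ non-collinear. If $k=\mathbb F_2$, take independent $c_0,c_1,c_2$ and put $y=[c_0+c_1+c_2]$. Choose $w$ of length $1$ mapping $[c_0],[c_1],[c_2]$ onto a line. In both cases $wy$ is outside the span of the points $w[c_i]$.

Now choose $c_3,\dots,c_r$ successively. Each must be independent of the preceding vectors, and its image under $w$ must lie outside the span of $wy$ and the preceding images. The first paragraph shows that this is possible. The preimage $Z$ of the span of all the $w[c_i]$ is then a $1$-flat omitting $y$.

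By $(*)$, $Z$ contains $[z]$, where $z=c_1+\dots+c_s$. Apply $(*)$ again, to $(-z,c_2t,c_3,\dots,c_r)$ if $k\ne\mathbb F_2$, and to $(z,c_0,c_3,\dots,c_r)$ if $k=\mathbb F_2$. We get $y\in Z$. This contradiction proves the claim.

Given a dependent $N$-configuration, let $B$ be a maximal independent subset of it and $x$ one of its other points. Take a $1$-flat $wU'\supseteq B$ omitting $x$; we may assume that $U'=\sn{w^{-1}B}$. By Lemma \ref{swap}, an element of length $\le2$ fixes $B$ and moves $x$ outside $\sn B\cup wU'$. This increases the dimension of the span. After at most $N$ steps the configuration is independent. As $G$ is transitive on independent $N$-configurations, $D_h(N)\le4N$ in this case.

If $h$ is a transposition, an element of length $L$ agrees with an element of $G$ outside a set of at most $2L$ points. There is an $N$-configuration whose vectors span a space of dimension $\le\log_2N+1$. Sending an independent configuration to it requires $N-2L\le\log_2N+1$. \qed

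\section{Case of a generic permutation, and remarks}
\begin{theorem}\label{lower}
Let $k$ be an infinite field and $2\le d<\infty$. There is a non-collineation $h$ of $\Psi=\mathbb P^d(k)$ such that $D_h(N)\ge2^{N/d-3}$ for all $N\ge4$.
\end{theorem}
We first specify what is required of a generic point.

\begin{lemma}\label{generic}
Let $X\subset\Psi$ with $|X|<|k|$. There is a point $z\notin X$, lying in no proper subspace spanned by points of $X$, with the following properties. For every finite $J\subseteq X$ with $|J|\ge d+2$ and every $g\in G$ with $gJ\subseteq X$:

{\rm(a)} if $J$ spans $\Psi$, then $gz\notin X$;

{\rm(b)} if $J$ spans $\Psi$ after removal of any one point, and $gz=z$, then $g=1$.
\end{lemma}
{\it Proof.} Fewer than $|k|$ proper Zariski closed subsets do not cover $\mathbb P^d(k)$. There are fewer than $|k|$ subspaces spanned by points of $X$, and fewer than $|k|$ pairs $(J,g|_J)$. So it suffices to fix one such pair, with $J$ spanning, and to confine the bad points $z$ to at most $|X|$ proper closed subsets.

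The possible $g$ form a coset $g_0T$, where $T$ is the pointwise stabilizer of $J$. The endomorphisms of $V$ having all vectors of $J$ as eigenvectors form a unital algebra, which is diagonal in a basis taken from $J$. Its idempotents give a decomposition $V=V_1\oplus\dots\oplus V_e$. Each point of $J$ lies in a summand, and $T$ consists of the transformations which are scalar on every summand. As $|J|\ge d+2$, we have $e\le d$. So every $T$-orbit lies in a proper subspace. The points violating (a) form the set $Tg_0^{-1}X$, which settles (a).

In (b), every $V_i$ has dimension $\ge2$. Write $z=[v]$ and $v=\sum v_i$. If $g_0\in T$, it is enough that all $v_i\ne0$. Otherwise let $\gamma$ be a linear lift of $g_0^{-1}$. If an element of $g_0T$ fixes $z$, then $(\gamma v)_i\wedge v_i=0$ for all $i$. Suppose that these equations hold identically in $v$. Since $\dim V_i\ge2$, unique factorization of polynomials gives $(\gamma v)_i=\lambda_iv_i$ with constants $\lambda_i$, so $g_0\in T$. Thus the equations define a proper closed subset. \qed

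\medskip
Well-order $\Psi$ in the order type of the cardinal $|k|$. We build $h$ by back-and-forth, as a sequence of pairs $(x_\alpha,y_\alpha)$, $\alpha<|k|$, with $hx_\alpha=y_\alpha$. At even stages, $x_\alpha$ is the first point not yet in the domain. At odd stages, $y_\alpha$ is the first point not yet in the range. Let $X_\alpha$ consist of this point and all points of earlier pairs. The other member of the pair is a point $z_\alpha$ given by Lemma \ref{generic} for $X_\alpha$.

Call a word $w=g_Lh^{\varepsilon_L}\cdots g_1h^{\varepsilon_1}g_0$ {\sl reduced} if $L\ge1$ and $g_i\ne1$ whenever $\varepsilon_{i+1}=-\varepsilon_i$. Put $\rk S=\dim\sn S+1$.

\begin{lemma}\label{count}
Let $w$ be a reduced word with $L$ factors $h^{\pm1}$. Let $S$ be a finite set such that each of $S$ and $wS$ lies in a hyperplane. Then
$$|S|\le\rk S+\rk wS+d\log_2(2L).$$
\end{lemma}
{\it Proof.} We use induction on $|S|$, for all words at once. Sets with two or more points have rank $\ge2$, so the inequality holds if $|S|\le d+3$. Let $|S|\ge d+4$.

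Follow $S$ through the word. Let $S_i^-$ and $S_i^+$ be its images just before and just after the factor $h^{\varepsilon_i}$. Let $\alpha$ be the largest index of a pair used along the way, and write $X=X_\alpha$, $z=z_\alpha$. All the sets $S_i^\pm$ lie in $X\cup\{z\}$. Replacing $(w,S)$ by $(w^{-1},wS)$ if necessary, assume that $z\in S_i^+$ for some $i$.

If $i=L$, then $S_L^+\sm\{z\}$ spans a proper subspace, which cannot contain $z$. Removing the corresponding point from $S$ lowers both $|S|$ and $\rk wS$ by one, and the induction hypothesis applies.

Let $i<L$, so that $g_iS_i^+=S_{i+1}^-$. We claim that some $|S|-2$ points of $S_i^+$ lie in a hyperplane. If $g_iz\ne z$, then $g_iz\in X$. By Lemma \ref{generic}(a), the set $J=S_i^+\sm\{z,g_i^{-1}z\}$ does not span, as claimed. If $g_iz=z$, the next factor uses a pair of index $\le\alpha$ containing $z$. This can only be the pair $\alpha$, traversed backwards. So $\varepsilon_{i+1}=-\varepsilon_i$, and $g_i\ne1$. The claim now follows from Lemma \ref{generic}(b) with $J=S_i^+\sm\{z\}$.

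Cut $w$ just after the factor $h^{\varepsilon_i}$. Both parts are reduced, and one of them has at most $L/2$ factors $h^{\pm1}$. The induction hypothesis, applied to that part and to these $|S|-2$ points, gives
$$|S|-2\le\max(\rk S,\rk wS)+d+d\log_2L.$$
Since $\min(\rk S,\rk wS)\ge2$, the lemma follows. \qed

\medskip
{\it Proof of Theorem \ref{lower}.} By Lemma \ref{count}, $h$ maps no line into a line, so it is not a collineation. For $N\ge4$, choose two $N$-configurations on $\ell$ whose first four points have different cross-ratios. An element $w$ relating them is not in $G$, so a shortest word for it is reduced. Lemma \ref{count} gives $N\le4+d\log_2(2|w|)$. Hence $|w|\ge2^{(N-4)/d-1}\ge2^{N/d-3}$. \qed

\medskip
{\it Remarks.} 1. For fixed $d$ and $N$, the inequality of Theorem \ref{upper} also holds over $\mathbb F_q$ for all sufficiently large $q$. Otherwise an ultraproduct of counterexamples would violate it over an infinite field.

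2. The constant $C_d$ is obtained through the compactness argument of Proposition \ref{three}, and we have not estimated it. The bounds on length concern $\mathrm{PGL}(V)$. For the little projective group in finite dimension, and for octonion planes, only density is proved here.

\begin{thebibliography}{BR}
\bibitem[AM]{AM} S.A.~Adeleke, D.~Macpherson, {\it Classification of infinite primitive Jordan permutation groups}, Proc. London Math. Soc. (3) {\bf 72} (1996), 63--123.
\bibitem[BR]{BR} F.~Bogomolov, M.~Rovinsky, {\it Collineation group as a subgroup of the symmetric group}, Cent. Eur. J. Math. {\bf 11} (2013), 17--26; arXiv:1209.0954.
\bibitem[HJ]{HJ} A.W.~Hales, R.I.~Jewett, {\it Regularity and positional games}, Trans. Amer. Math. Soc. {\bf 106} (1963), 222--229.
\bibitem[HK]{HK} Y.~Halevi, I.~Kaplan, {\it A generalization of von Staudt's theorem on cross-ratios}, arXiv:1803.08520.
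\bibitem[He]{He} I.N.~Herstein, {\it Conjugates in division rings}, Proc. Amer. Math. Soc. {\bf 7} (1956), 1021--1022.
\bibitem[KM]{KM} W.M.~Kantor, T.P.~McDonough, {\it On the maximality of $\mathrm{PSL}(d+1,q)$, $d\ge2$}, J. London Math. Soc. (2) {\bf 8} (1974), 426.
\bibitem[KS]{KS} I.~Kaplan, P.~Simon, {\it The affine and projective groups are maximal}, Trans. Amer. Math. Soc. {\bf 368} (2016), 5229--5245.
\bibitem[P]{P} G.~Pickert, {\it Projektive Ebenen}, 2nd ed., Springer, 1975.
\end{thebibliography}
\end{document}
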